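\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}


\begin{document}

\title{\bf Common submanifolds of Euclidean spaces and bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which bounded domains, with the Bergman metric, are relatives of a complex Euclidean space. We prove that no bounded pseudoconvex domain with Lipschitz boundary is such a relative. More generally, a relative of $\CC^n$ has log-hyperconvexity index at most $n$. Some hypothesis of this kind is necessary: we construct a bounded hyperconvex domain in $\CC^4$, of positive index, that shares a complete curve with $\CC^3$.
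\end{abstract}

\section{Introduction}

The study of holomorphic isometries into complex space forms goes back to Calabi \cite{C}, whose diastasis function turns an equation between K\"ahler metrics into an identity between potentials. Umehara \cite{U} used it to prove that space forms of different types have no K\"ahler submanifold in common. Di Scala and Loi \cite{DL} called two K\"ahler manifolds {\em relatives} if they do have such a submanifold, of positive dimension. They proved that no bounded domain with its Bergman metric is a relative of a projective manifold.

For the Euclidean space in place of a projective manifold, much less has been known. Huang and Yuan \cite{HY} proved that $\CC^n$ is not a relative of a bounded symmetric domain. Their theorem has been extended to metrics with Nash algebraic potentials or kernels \cite{CDY,CH}, to homogeneous domains \cite{CH,LM}, to the symmetrized polydisc \cite{STT}, and to various Hartogs domains and ball bundles \cite{ZJ,CHW}. These results rest on algebraicity or on an explicit formula for the metric. They leave open the case of a general strongly pseudoconvex domain, and also the question whether the theorem holds for every bounded domain, as that of Di Scala and Loi does. Boundedness is needed, since Hartogs domains over a flat base can contain flat submanifolds \cite{CHW}.

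In this paper we settle the first case and answer the second question in the negative. Write $\omega_{\CC^n}=\sqrt{-1}\partial\bar\partial|Z|^2$. For a bounded domain $\Omega\subset\CC^m$, let $K_\Omega$ be its Bergman kernel, $\omega_\Omega=\sqrt{-1}\partial\bar\partial\log K_\Omega(x,x)$ its Bergman metric, and $\delta$ the distance to $\partial\Omega$. Following Chen and Zheng \cite{CZ}, the {\em log-hyperconvexity index} $\alpha_l(\Omega)$ is the supremum of all $s\ge0$ for which some continuous plurisubharmonic function $\varrho<0$ on $\Omega$ satisfies
\begin{equation}\label{index}
-\varrho\le C|\log\delta|^{-s}\quad\text{near }\partial\Omega .
\end{equation}
If $\alpha_l(\Omega)>0$, then $\Omega$ is hyperconvex. Hence it is pseudoconvex, and $\omega_\Omega$ is complete \cite{BP,He}.

\begin{theorem}\label{main1}
Let $\Omega\subset\CC^m$ be a bounded domain with $\alpha_l(\Omega)>n$, and let $D\subset\CC$ be a connected open set. If holomorphic maps $F:D\to\CC^n$ and $G:D\to\Omega$ satisfy
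\begin{equation}\label{isometry}
F^*\omega_{\CC^n}=\mu\,G^*\omega_\Omega
\end{equation}
for a constant $\mu>0$, then $F$ and $G$ are constant.
\end{theorem}

By a theorem of Harrington \cite{Ha}, a bounded pseudoconvex domain with Lipschitz boundary has a function $\varrho$ with $-\varrho\le C\delta^a$ for some $a>0$. Its index is therefore infinite.

\begin{corollary}\label{cor}
A bounded pseudoconvex domain with Lipschitz boundary, with any positive multiple of its Bergman metric, is not a relative of any $\CC^n$.
\end{corollary}

This covers all smoothly bounded pseudoconvex domains and all bounded convex domains, in particular the bounded symmetric ones. Products with different normalizing constants are treated in Section 4. The next theorem shows that the hypothesis $\alpha_l(\Omega)>n$ cannot be weakened to $\alpha_l(\Omega)>0$. Here $\Delta$ is the unit disc.

\begin{theorem}\label{main2}
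There are a bounded contractible domain $\Omega\subset\CC^4$ with $\alpha_l(\Omega)>0$, and proper holomorphic embeddings $F:\Delta\to\CC^3$ and $G:\Delta\to\Omega$, such that
$$F^*\omega_{\CC^3}=G^*\omega_\Omega .$$
Thus, for every $n\ge3$, the space $\CC^n$ is a relative of a bounded pseudoconvex domain with complete Bergman metric.
\end{theorem}

Neither proof uses algebraicity. Both start from the fact that (\ref{isometry}) identifies the Bergman kernel along $G$ with the Fock kernel $e^{Z\cdot\overline W}$ along $F$, up to a holomorphic factor. Throughout, $dV$ denotes Lebesgue measure.

\section{Proof of Theorem \ref{main1}}

If $F$ is constant, so is $G$. Assume that $F$ is not constant. After rescaling and translating, we may take $\mu=1$, $0\in D$ and $F(0)=0$. Fix $s>n$ and $\varrho$ as in (\ref{index}). Write $K=K_\Omega$ and $K_x=K(\cdot,x)$. Let $\cF$ be the Fock space of entire functions on $\CC^n$, with reproducing kernel $e_W(Z)=e^{Z\cdot\overline W}$.

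We first continue the curve analytically, in the manner of Calabi \cite{C} and Mok \cite{Mo}. We use the following fact \cite{BP,He}: on a bounded hyperconvex domain, $K_x/\|K_x\|\to0$ weakly in $A^2(\Omega)$ as $x\to\partial\Omega$.

\begin{lemma}\label{continuation}
There are an irreducible closed analytic set $Y\subset\CC^n$ of positive dimension containing $0$, holomorphic maps $\hat G:Y\to\Omega$ and $\eta:Y\to\CC\setminus\{0\}$, and a linear map $U^*:A^2(\Omega)\to\cF$ of norm at most $1$, such that for $Z\in Y$ and $f\in A^2(\Omega)$,
\begin{equation}\label{transfer}
(U^*f)(Z)=\eta(Z)f(\hat G(Z)),\qquad |\eta(Z)|^2K(\hat G(Z),\hat G(Z))=e^{|Z|^2}.
\end{equation}
\end{lemma}

\begin{proof}
Shrink $D$ to a disc. The function $|F|^2-\log K(G,G)$ is harmonic, so it equals $\log|h|^2$ for a zero-free holomorphic $h$. Polarization gives
$$e^{F(z)\cdot\overline{F(w)}}=h(z)\overline{h(w)}\,K(G(z),G(w)).$$
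Hence $e_{F(w)}\mapsto\overline{h(w)}K_{G(w)}$ extends to an isometry $U$ from the closed span $\mathcal N$ of the vectors $e_{F(w)}$ into $A^2(\Omega)$. Put $U=0$ on $\mathcal N^\perp$, and let $U^*$ be the adjoint.

Let $Y'$ be the set of $Z$ such that $e_Z\in\mathcal N$ and $Ue_Z=\bar cK_x$ for some $c\in\CC$ and $x\in\Omega$. It contains $F(D)$. For $Z\in Y'$ we have $|c|^2K(x,x)=e^{|Z|^2}$ and $(U^*f)(Z)=cf(x)$. Thus $c=\eta(Z)\ne0$ and $x=\hat G(Z)$, where
$$\eta=U^*1,\qquad \hat G=(U^*x_1,\dots,U^*x_m)/\eta .$$

The set $Y'$ is closed. Indeed, let $Z_k\in Y'$ converge to $Z$. The unit vectors $Ue_{Z_k}/\|e_{Z_k}\|$ converge in norm, so the points $\hat G(Z_k)$ cannot accumulate at $\partial\Omega$. A subsequence converges in $\Omega$, and $Z\in Y'$.

Near any of its points, $Y'$ is defined by the holomorphic equations $\Phi=0$ for $\Phi\in\mathcal N^\perp$, and $U^*f=\eta\cdot f\circ\hat G$ for $f\in A^2(\Omega)$. So $Y'$ is analytic. Take for $Y$ an irreducible component containing $F(D)$.
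\end{proof}

Next we show that zeros close to the boundary can be prescribed at bounded cost. The estimate for the Green function is the one used by B\l ocki and Pflug \cite{BP}, applied with several poles.

\begin{lemma}\label{zeros}
For each $x_0\in\Omega$ there are $\varepsilon,C>0$ with the following property. If $E\subset\Omega$ is finite and $\sum_{a\in E}|\varrho(a)|\le\varepsilon$, then some $f\in A^2(\Omega)$ satisfies $f|_E=0$, $f(x_0)=1$ and $\|f\|\le C$.
\end{lemma}

\begin{proof}
Let $g$ be the pluricomplex Green function with poles of weight one on $E$. By \cite{De,Le}, it is negative, plurisubharmonic and continuous off $E$, and it tends to $0$ at $\partial\Omega$. Moreover $g-\log|x-a|$ is bounded near each $a\in E$, and $(dd^cg)^m$ is the sum of point masses $(2\pi)^m$ at the points of $E$.

B\l ocki's inequality \cite{Bl} states that, for bounded negative plurisubharmonic functions $u,v$ with $u\to0$ at $\partial\Omega$,
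$$\int_\Omega|u|^m(dd^cv)^m\le m!\,\|v\|_\infty^{m-1}\int_\Omega|v|\,(dd^cu)^m .$$
Take $v=\max\{M\varrho,\ |x-x_0|^2-1-(\operatorname{diam}\Omega)^2\}$, with $M$ so large that the second entry is the larger one on a ball $B$ centered at $x_0$. Take $u=\max\{g,-k\}$ and let $k\to\infty$. This gives
$$\int_B|g|^m\,dV\le C\sum_{a\in E}|\varrho(a)|\le C\varepsilon .$$
So there is a point $x'$ with $|x'-x_0|\le C\varepsilon^{1/(2m)}$ and $g(x')\ge-1$.

The Ohsawa--Takegoshi theorem \cite{OT}, applied to the point $x'$, gives a holomorphic $f$ with $f(x')=1$ and $\int_\Omega|f|^2e^{-2mg}\,dV\le C$. Then $f|_E=0$ and $\|f\|\le C$. By Cauchy's estimates, $|f(x_0)|\ge1/2$ if $\varepsilon$ is small. Divide $f$ by $f(x_0)$.
\end{proof}

We now finish the proof. Let $R$ be large; the constants below do not depend on $R$ or $j$. On the compact set $\Sigma=Y\cap\{|Z|=R\}$ put
$$\tau=\log K(\hat G,\hat G)=R^2-2\log|\eta| .$$
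For $j\ge0$ let $T_j=2^jR^2$ and $\Sigma_j=\{Z\in\Sigma:\ T_j/2\le\tau(Z)\le T_j\}$. Only finitely many $\Sigma_j$ are nonempty. Since $K(x,x)\le C\delta(x)^{-2m}$, inequality (\ref{index}) gives $|\varrho\circ\hat G|\le CT_j^{-s}$ on $\Sigma_j$.

Let $d_j=\lceil21T_j\rceil$. The polynomials of degree less than $d_j$ restrict to a space of functions on $\Sigma_j$ of dimension $N_j\le d_j^n$. Choose a Fekete set $E_j\subset\Sigma_j$, that is, $N_j$ points maximizing the modulus of the determinant of a basis of this space. By Cramer's rule, all these polynomials satisfy
\begin{equation}\label{fekete}
\max_{\Sigma_j}|P|\le N_j\max_{E_j}|P| .
\end{equation}
For $E=\hat G(\bigcup_jE_j)$ we have
$$\sum_{a\in E}|\varrho(a)|\le C\sum_jT_j^{n-s}\le CR^{2(n-s)},$$
which tends to $0$ as $R\to\infty$. Apply Lemma \ref{zeros} with $x_0=\hat G(0)$, and let $\Phi=U^*f$. Then $\|\Phi\|\le C$, $\Phi(0)=\eta(0)$, and $\Phi$ vanishes on every $E_j$.

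On $\{|Z|=R\}$, the function $\Phi$ differs from its Taylor polynomial of degree $d_j-1$ by at most
$$\|\Phi\|\Big(\sum_{k\ge d_j}\frac{R^{2k}}{k!}\Big)^{1/2}\le Ce^{-d_j}.$$
By (\ref{fekete}), $|\Phi|\le Ce^{-20T_j}$ on $\Sigma_j$, while $|\eta|^{-3}\le e^{3T_j/2}$ there. On the rest of $\Sigma$ we have $\tau<R^2/2$, so $|\eta|^{-3}\le e^{-3R^2/4}$, while $|\Phi|\le Ce^{R^2/2}$. Therefore $|\Phi/\eta^3|\le Ce^{-R^2/4}$ on all of $\Sigma$. The maximum principle on $Y$ gives
$$|\eta(0)|^{-2}\le Ce^{-R^2/4},$$
which is false for large $R$. This proves Theorem \ref{main1}.

\section{Proof of Theorem \ref{main2}}

We first construct a disc $F:\Delta\to\CC^3$ that is almost flat on large balls. We then show that
$$E(z,w)=e^{F(z)\cdot\overline{F(w)}}$$
is a very small perturbation of a weighted Bergman kernel of $\Delta$. Finally, we use two more variables to realize this perturbation exactly.

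The construction depends on a large even integer $\Lambda$, which is chosen last. The letters $C,c$ denote positive constants independent of $\Lambda$. We write
$$r=\Lambda+|F|,\qquad \ell=|F'|,\qquad \rho=r^{1/40},\qquad d(z,w)=|F(z)-F(w)| .$$

\begin{lemma}\label{curve}
For large $\Lambda$ there is a holomorphic map $F:\Delta\to\CC^3$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $1\le\ell\le r^C$ and $r^{-3}\le1-|z|\le\Lambda r^{-c}$.
\item[\rm(ii)] For each $z\in\Delta$, the disc $D_z=\{|w-z|<\rho(z)/\ell(z)\}$ lies in $\Delta$. We have $|F'(w)-F'(z)|\le\ell(z)/2$ for $w\in D_z$, and $d(z,w)\ge\rho(z)/2$ for $w\in\Delta\setminus D_z$.
\end{enumerate}
In particular, $F$ is a proper embedding.
\end{lemma}

\begin{proof}
Put $\Lambda_k=\Lambda^{2^k}$, $m_0=1$, and $m_k=\Lambda_k+1$ for $k\ge1$. Since $\Lambda$ is even, $m_k$ and $m_{k+1}$ are coprime. Let $v_0,v_1,v_2$ be the standard basis of $\CC^3$ and $v_{k+3}=v_k$. Define the lacunary series
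$$F=\sum_{k\ge0}h_kv_k,\qquad h_k(z)=\Lambda_k^{32}z^{m_k}.$$
The {\em level} of $z$ is the least $k\ge1$ with $1-|z|\ge\Lambda_k^{-3/2}$.

On the disc $|w|\le1-\frac12\Lambda_k^{-3/2}$ we have $|w|^{m_j}\le\exp(-\frac12\Lambda_j^{1/4})$ for $j>k$. So $\sum_{j>k}h_jv_j$ and its first two derivatives are bounded by $1$ there. Hence on this disc, for $\max\{0,k-2\}\le j\le k$, the $v_j$-component $F_j$ of $F$ satisfies
\begin{equation}\label{component}
|F_j-h_j|\le2\Lambda_j^4,\qquad |F_j'-h_j'|\le\Lambda_j^5 .
\end{equation}
If $z$ has level $k\ge2$, then $1-|z|<\Lambda_k^{-3/4}$, so $|z|^{m_j}\ge1/2$ for $j<k$. It follows that at a point of any level $k\ge1$,
$$\Lambda_k^{1/2}\le r\le2\Lambda_k^{32},\qquad \tfrac14\Lambda_k^{16}\le\ell\le\Lambda_k^{34},\qquad |h_k'|\le2\ell .$$
This proves (i), and shows that $\rho\le\Lambda_k$.

Let $z$ have level $k$. The disc $|w-z|\le\Lambda_k^{-4}$ contains $D_z$. On it, $|h_k''(w)|\le C\Lambda_k|h_k'(z)|+1$, and the terms with $j<k$ contribute at most $C\Lambda_k^{17}$ to $|F''|$. Thus $|F''(w)|\le C\Lambda_k\ell(z)$, and
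\begin{equation}\label{local}
|F'(w)-F'(z)|\le\ell(z)/2\quad\text{for }|w-z|\le\Lambda_k^{-4}.
\end{equation}

Now suppose $d(z,w)<\rho(z)/2$, and let $k'$ be the larger of the levels of $z$ and $w$. If $k'=1$, then (\ref{component}) with $j=0$ gives $|w-z|\le\Lambda_1^{-4}$. If $k'\ge2$, let $q$ be the quotient of the two points, with the one of larger modulus in the denominator. By (\ref{component}),
$$|q^{m_j}-1|\le10\Lambda_{k'}^{-6}\quad\text{for }j=k'-1,\ k'-2 .$$
Write $1=am_{k'-1}+bm_{k'-2}$ with integers $|a|,|b|\le2\Lambda_{k'}^{1/2}$. Then $|q-1|\le C\Lambda_{k'}^{-11/2}$. In both cases $|w-z|\le\Lambda_k^{-4}$. So (\ref{local}) gives $d(z,w)\ge\ell(z)|w-z|/2$, and hence $w\in D_z$.
\end{proof}

Let $dA=\pi^{-1}\ell^2\,dV$. By (ii), the preimage of any unit ball of $\CC^3$ has $dA$-measure at most $C$. Hence, for each $a>0$,
\begin{equation}\label{gauss}
\sup_{Z\in\CC^3}\int_\Delta e^{-a|F-Z|^2}\,dA\le C_a .
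\end{equation}

We shall consider smooth weights $\varphi_1$ on $\Delta$ such that
\begin{equation}\label{weight}
r^2/4\le\varphi_1\le2r^2,\qquad |\partial_z\varphi_1|\le2r\ell,\qquad \partial_z\partial_{\bar z}\varphi_1\ge\ell^2/2 .
\end{equation}
Let $\cA=A^2(\Delta,e^{-\varphi_1})$, with norm $\|\cdot\|$. For a given $p\ge1$, put $\|f\|_*=\|r^{-p}f\|$. The next lemma is in the spirit of Fock space interpolation on uniformly flat varieties \cite{OSV} and of the asymptotic reproducing formulas in \cite{BBS}.

\begin{lemma}\label{approx}
Fix $p\ge1$. For large $\Lambda$ there are a weight $\varphi_1$ satisfying {\rm(\ref{weight})} and a Hermitian form $B_0$ on $\cA$ with $|B_0(f,f)|\le\frac12\|f\|_*^2$, such that the reproducing kernel of $\cA$ for the norm $(\|f\|^2-B_0(f,f))^{1/2}$ is a constant multiple of $E$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $p$.

\medskip\noindent{\em Step 1: the weight.}
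Let $\mathcal Bu(z)=\int e^{-d(z,w)^2}u(w)\,dA(w)$. Write $u\in S^j$ if $|\nabla^au|\le C_a\rho^{-j}(\ell/\rho)^a$ for all $a\ge0$. We claim that $I-\mathcal B$ maps $S^j$ into $S^{j+1}$ for $j\ge0$.

Fix $z_0$, write $\rho=\rho(z_0)$, and use the coordinate $x=\ell(z_0)(z-z_0)$. On $|x|<\rho/2$, the derivative $F'$ is within $1/2$ of a fixed unit vector, and $|F^{(a)}|\le C_a\rho^{1-a}$ by Cauchy's estimates. For $|x|<1$, split the integral defining $\mathcal Bu(x)$ with a cutoff $\zeta(\xi/\rho)$. Here $x+\xi$ is the variable of integration, and $\zeta$ equals $1$ on $\{|\cdot|\le1/8\}$ and vanishes outside $\{|\cdot|\le1/4\}$.

By (ii) and (\ref{gauss}), the outer part and all its derivatives are $O(\rho^{-N})$ for every $N$. The inner part is $\pi^{-1}\int\zeta(\xi/\rho)P_1\,dV(\xi)$, where
$$P_\theta(x,\xi)=u(x+\theta\xi)\,|F'(x+\theta\xi)|^2\exp\Big(-|\xi|^2\Big|\int_0^1F'(x+\theta y\xi)\,dy\Big|^2\Big).$$
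With $P_0$ in place of $P_1$, this integral equals $u(x)$, up to an error of the same kind as the outer part. Each derivative of $P_\theta$ in $x$ or $\theta$ falls on $u$ or $F'$, so
$$|\nabla_x^a\partial_\theta P_\theta|\le C\rho^{-j-1-a}(1+|\xi|)^Ce^{-|\xi|^2/4}.$$
The claim follows.

For a large integer $N$ put $u=\sum_{j<N}(I-\mathcal B)^j1$. Then $u-1\in S^1$ and
\begin{equation}\label{berezin}
\mathcal Bu=1-(I-\mathcal B)^N1=1+O(\rho^{-N}).
\end{equation}
Define $\varphi_1$ by $e^{-\varphi_1}dV=e^{-\Lambda^2}e^{-|F|^2}u\,dA$. Then $\varphi_1=\Lambda^2+|F|^2-\log(\ell^2u/\pi)$ satisfies (\ref{weight}) for large $\Lambda$.

\medskip\noindent{\em Step 2: an almost reproducing operator.}
Put
$$Tf(z)=\int E(z,w)f(w)e^{-|F(w)|^2}u(w)\,dA(w),\qquad f^\flat=|f|e^{-|F|^2/2}.$$
We have $(Tf)^\flat\le C\int e^{-d^2/2}f^\flat\,dA$. By (\ref{gauss}) and Schur's test, $T$ is a bounded self-adjoint operator on $\cA$.

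For $f\in\cA$ and fixed $z$, let $g(w)=f(w)e^{-F(w)\cdot\overline{F(z)}}$. Then
$$(Tf-f)(z)\,e^{-|F(z)|^2}=\int g\,e^{-d(z,\cdot)^2}u\,dA-g(z),$$
and $|g(w)|e^{|F(z)|^2/2}=f^\flat(w)e^{d(z,w)^2/2}$. Let $\xi=\ell(z)(w-z)$ and $\rho=\rho(z)$. On $|\xi|\le\rho^{1/4}$,
$$e^{-d^2}u\,dA=\big(1+O(\rho^{-1/4})\big)\,\pi^{-1}e^{-|\xi|^2}\,dV(\xi),$$
and elsewhere $d\ge\rho^{1/4}/2$. The mean value property of $g$ therefore gives
$$(Tf-f)^\flat\le C\rho^{-1/4}\Big(f^\flat+\int e^{-d^2/4}f^\flat\,dA\Big).$$
So $\|T-I\|\le1/2$ for large $\Lambda$. The reproducing kernel of $\cA$ for the inner product $\langle T^{-1}f,g\rangle$ is obtained by applying $T$ to the original kernel, and thus equals $e^{\Lambda^2}E$. It remains to estimate $B_0(f,g)=\langle(I-T^{-1})f,g\rangle$.

\medskip\noindent{\em Step 3: the error.}
The operator $M=T^2-T$ is given by the same formula as $T$, with $E$ replaced by $\kappa E$, where
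$$\kappa(z,w)=E(z,w)^{-1}\int E(z,v)E(v,w)e^{-|F(v)|^2}u(v)\,dA(v)-1 .$$
This function is holomorphic in $(z,\bar w)$. By (\ref{berezin}), $|\kappa(z,z)|\le C\rho^{-N}$. By the parallelogram law and (\ref{gauss}), $|\kappa|\le Ce^{d^2/4}$.

Suppose $d=d(z,w)\le\rho(z)/100$. Put $a=(z+w)/2$ and $b=(z-w)/(2\sqrt{-1})$, so that $|b|\le d/\ell(z)$. The function $\zeta\mapsto\kappa(a+\zeta b,a+\bar\zeta b)$ is holomorphic on $|\zeta|\le2$. It is bounded by $Ce^{9d^2}$ there, and by $C\rho(z)^{-N}$ for real $\zeta$. Its value at $\sqrt{-1}$ is $\kappa(z,w)$. The diameter of the upper half-disc has harmonic measure greater than $1/3$ at $\sqrt{-1}$. By the two-constants theorem,
$$|\kappa(z,w)|\le C\rho(z)^{-N/3}e^{9d^2}.$$
Take the geometric mean of this bound and $Ce^{d^2/4}$, with weights $1/100$ and $99/100$. We get
$$|\kappa(z,w)|\,e^{-d^2/2}\le C\rho(z)^{-N/300}e^{-d^2/8}.$$
This also holds for $d\ge\rho(z)/100$, by the bound $|\kappa|\le Ce^{d^2/4}$ alone.

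Choose $N\ge12000(2p+1)$. Since $r(w)\le r(z)(1+d)$, Schur's test gives
$$|\langle Mf,g\rangle|\le C\Lambda^{-1}\|f\|_*\|g\|_* .$$
In particular $\|Mf\|\le C\Lambda^{-1}\|f\|_*$. The identity
$$I-T^{-1}=M-M(I+T)T^{-3}M$$
now gives $|B_0(f,f)|\le\frac12\|f\|_*^2$ for large $\Lambda$.
\end{proof}

Let $\BB$ be the unit ball of $\CC^2$, with coordinate $t=(t_1,t_2)$. The following lemma is the main step.

\begin{lemma}\label{exact}
There is a number $p$ such that the following holds for all large $\Lambda$. Let $\varphi_1$ satisfy {\rm(\ref{weight})}, and let $B_0$ be a Hermitian form on $\cA$ with $|B_0(f,f)|\le\frac12\|f\|_*^2$. Then there is a smooth plurisubharmonic function $\psi\ge0$ on $\Delta\times\BB$ with these two properties.
\begin{enumerate}
\item[\rm(a)] The reproducing kernel of $A^2(\Delta\times\BB,e^{-\psi})$, restricted to $\Delta\times\{0\}$, is a constant multiple of the kernel of $\cA$ for the norm $(\|f\|^2-B_0(f,f))^{1/2}$.
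\item[\rm(b)] For $0<\varepsilon<1$, we have $\psi+|\nabla\psi|\le(\Lambda/\varepsilon)^C$ on $\{|z|,|t|\le1-\varepsilon\}$.
\end{enumerate}
\end{lemma}

The idea is as follows. Up to a small error, a form is a sum of terms $b\,f(a_i)\overline{f(a_j)}$ over pairs of sample points. To each pair we assign a monomial in $t$, concentrated on its own cap near $\partial\BB$. Coupling $f$ to that monomial at $a_i$ and $a_j$ produces the required term in the norm of the minimal extension of $f$. A fixed point argument then removes the errors.

\begin{proof}
We choose, in this order, exponents $C_1$, $C_2$, $q$, $p$, and then $\Lambda$. The exponents denoted by $C$ never depend on $q$ or $p$. Since $r\ge\Lambda$, constant factors can be absorbed into powers of $r$.

\medskip\noindent{\em Step 1: sample points.}
Choose $C_1$ such that, for every $z$, the disc of radius $r(z)^{-C_1}$ about $z$ lies in $\Delta$, and $r$ and $\varphi_1$ oscillate by at most $1/2$ on it. Cauchy's estimates give
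\begin{equation}\label{cauchy}
|f|+|f'|\le r^{p+C}e^{\varphi_1/2}\|f\|_*\qquad(f\in\cA).
\end{equation}
Partition $\Delta$ into the maximal dyadic squares $Q_j\subset\Delta$ of side at most $\inf_{Q_j}r^{-C_1-1}$. Let $a_j$ be the center of $Q_j$, and order the squares so that $r_j=r(a_j)$ is nondecreasing. The side of $Q_j$ is comparable to $r_j^{-C_1-1}$, so $j\le r_j^C$.

Put $\Pi f=\sum_jf(a_j)\mathbf 1_{Q_j}$. By Cauchy's estimates, $|f-\Pi f|^2(z)$ is at most $C\Lambda^{-2}$ times the mean of $|f|^2$ over the disc of radius $r(z)^{-C_1}$ about $z$. Hence
\begin{equation}\label{sample}
\|f-\Pi f\|_*\le C\Lambda^{-1}\|f\|_* .
\end{equation}
Enumerate the pairs $(i,j)$, $i\le j$, by $\nu=1,2,\dots$ in order of increasing $j$, and put $R_\nu=r_j+\nu$. Then
$$r_i\le r_j\le R_\nu\le r_j^C,\qquad \sum_\nu R_\nu^{-2}\le\Lambda^{-1}.$$
When $\nu$ is fixed, $(i,j)$ denotes the corresponding pair, and we often drop the subscript $\nu$.

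\medskip\noindent{\em Step 2: caps and a reference weight.}
Let $L=L_\nu=\lceil R_\nu^{C_2}\rceil$, where $C_2\ge5$ is fixed below. Choose a multi-index $\alpha_\nu=(\theta_\nu L^3,(1-\theta_\nu)L^3)\in{\mathbb N}^2$ with $|\theta_\nu-\frac12-\frac1{4\nu}|\le L^{-3}$. Put
$$u_\nu(t)=L+\log\frac{|t^{\alpha_\nu}|^2}{\sup_\BB|t^{\alpha_\nu}|^2},\qquad \cC_\nu=\{t\in\BB:\ u_\nu>-L\}.$$
Write $(|t_1|^2,|t_2|^2)=(x\theta,x(1-\theta))$. Then $u_\nu=L+L^3(\log x-I(\theta))$, where
$$I(\theta)=\theta_\nu\log\frac{\theta_\nu}{\theta}+(1-\theta_\nu)\log\frac{1-\theta_\nu}{1-\theta}\ge2(\theta-\theta_\nu)^2,$$
and $I(\theta)\le C(\theta-\theta_\nu)^2$ near $\theta_\nu$. So on $\cC_\nu$ we have $|\theta-\theta_\nu|<L^{-1}$ and $1-x<2L^{-2}$. The caps $\cC_\nu$ therefore have disjoint closures and form a locally finite family in $\BB$.

Let $\sigma$ be the probability measure on $\BB$ proportional to $e^{-|t|^2}dV$. Integration in $(x,\theta)$ gives
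\begin{equation}\label{volume}
\sigma(\cC_\nu)\le CL^{-3},\quad \sigma\{u_\nu\ge L/2\}\ge cL^{-3},\quad \sigma\{|u_\nu|\le2\sqrt L\}\le CL^{-7/2}.
\end{equation}

Fix a smooth convex function $\chi$ with $\chi(y)=0$ for $y\le0$ and $\chi(y)=y-1$ for $y\ge2$. For $y\ge0$ put
$$J(y,t)=\exp\Big(-y-\sum_\nu\chi(u_\nu(t)-y)\Big),\qquad \Gamma(y)=e^y\int_\BB J(y,t)\,d\sigma(t).$$
At most one term of the sum is nonzero, and $J$ is nonincreasing in $y$. The $\nu$-th term vanishes identically if $y\ge L_\nu$. So (\ref{volume}) gives, for $y\ge1$,
$$|1-\Gamma|+|\Gamma'|+|\Gamma''|\le C\sum_{L_\nu>y}L_\nu^{-3}\le Cy^{-2}.$$
Hence $y\mapsto y-\log\Gamma(y)$ has an inverse $\Theta$ for large $y$, and $\Theta(y)-y$ is $O(y^{-2})$ together with its first two derivatives. Put $\varphi=\Theta(\varphi_1)$. By (\ref{weight}), $|\varphi-\varphi_1|\le1$, $|\nabla\varphi|\le r^C$ and $\partial_z\partial_{\bar z}\varphi\ge1/3$. The function
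$$\psi_0(z,t)=\varphi(z)+|t|^2+\sum_\nu\chi(u_\nu(t)-\varphi(z))$$
is smooth. It is plurisubharmonic, because $y+\chi(u-y)$ is convex in $(y,u)$ and nondecreasing in each variable.

Let $d\mu_0=J(\varphi(z),t)\,dV(z)\,d\sigma(t)$, a constant multiple of $e^{-\psi_0}dV$. Let $H$ be the space of holomorphic functions in $L^2(\mu_0)$. It is the orthogonal sum of the subspaces $H_\alpha$ of functions $g(z)t^\alpha$, $\alpha\in{\mathbb N}^2$. Since $e^{-\varphi}\Gamma(\varphi)=e^{-\varphi_1}$, we have $H_0=\cA$ isometrically.

\medskip\noindent{\em Step 3: the spaces $H_{\alpha_\nu}$.}
For $0\le y\le\sqrt L$, the function $e^{u_\nu}J(y,\cdot)$ is at most $e$ everywhere. It equals $e$ where $u_\nu\ge2\sqrt L$, and is at most $e^{-2\sqrt L}$ where $u_\nu\le-2\sqrt L$. By (\ref{volume}), its integral is $\kappa_\nu(1+O(L^{-1/2}))$, where $\kappa_\nu\asymp L^{-3}$ is the value at $y=0$.

Let $\tau_\nu$ be the positive multiple of $t^{\alpha_\nu}$ with $|\tau_\nu|^2=e^{u_\nu}/\kappa_\nu$. Then $\|g\tau_\nu\|^2=\int|g|^2w_\nu\,dV$, with a weight $w_\nu\le1$ such that $w_\nu\ge1-CL^{-1/2}$ on $\{\varphi\le\sqrt L\}$. By Lemma \ref{curve}(i), this set contains the disc $\Delta'=\{|z|<1-\Lambda L^{-c}\}$ for a suitable $c$.

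Let $S=S_\nu$ be the reproducing kernel of $A^2(\Delta,w_\nu)$. In the order of positive definite kernels on $\Delta'$,
$$K_\Delta\le S\le(1+CL^{-1/2})K_{\Delta'}.$$
Recall that $1-|a_i|$ and $1-|a_j|$ are at least $R^{-3}$. For $C_2$ large, the diagonal values of $S-K_\Delta$ at $a_i$ and $a_j$ are thus at most $CR^9\Lambda L^{-c}\le1/(8\pi)$. Fix such a $C_2$. Since $S-K_\Delta$ is positive definite and $|K_\Delta|\ge1/(4\pi)$, we obtain
\begin{equation}\label{hidden}
|S(a_j,a_i)|\ge1/30 .
\end{equation}
Cauchy's estimates also give
\begin{equation}\label{cauchy2}
|g(z)|+|g'(z)|\le R^C\|g\tau_\nu\|\quad\text{for }|z|\le1-R^{-3}/2 .
\end{equation}

We need two concentration estimates:
\begin{align}
\int_{\{t\notin\cC_\nu\}}|v|^2\,d\mu_0&\le e^{-L/2}\|v\|^2\qquad(v\in H_{\alpha_\nu}),\label{conc1}\\
\int_{\{u_\nu\le\varphi\le\sqrt L\}}|v|^2\,d\mu_0&\le e^{-L/3}\|v\|^2\qquad(v\in H_{2\alpha_\nu}).\label{conc2}
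\end{align}
Both are checked for each fixed $z$, with $y=\varphi(z)$, using (\ref{volume}). For (\ref{conc1}), note that $e^{u_\nu}J\le e^{-L-y}$ off $\cC_\nu$, while $e^{u_\nu}J\ge e^{-y}$ where $u_\nu\ge L/2$. For (\ref{conc2}), let $y\le\sqrt L$. Then $e^{2u_\nu}J\le e^{\sqrt L}$ where $u_\nu\le y$, while $e^{2u_\nu}J\ge e^{L/2}$ where $u_\nu\ge L/2$.

\medskip\noindent{\em Step 4: the perturbation attached to a form.}
Let $\mathcal K$ be the set of Hermitian forms $B$ on $\cA$ with $|B(f,f)|\le\|f\|_*^2$. It is convex, and compact for pointwise convergence. Extend each $B\in\mathcal K$ to $L^2(\Delta,r^{-2p}e^{-\varphi_1})$, first by continuity to the closure of $\cA$, and then by zero on its orthogonal complement. Put $f_j=f(a_j)e^{-\varphi(a_j)/2}$. Then
\begin{equation}\label{expand}
B(\Pi f,\Pi f)=\lim_{k\to\infty}\ \sum_{\nu:\ j\le k}2\re\big(b_\nu f_i\bar f_j\big).
\end{equation}
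Here $b_\nu=e^{(\varphi(a_i)+\varphi(a_j))/2}B(\mathbf 1_{Q_i},\mathbf 1_{Q_j})$ if $i<j$, and $b_\nu$ is half of this if $i=j$. Each $b_\nu$ is a continuous function of $B\in\mathcal K$, and $|b_\nu|\le(r_ir_j)^{-p}$.

Fix $\nu$. Put $a^-=a_i$ and $a^+=a_j$, and
$$\varepsilon^-=R^{-q},\qquad \varepsilon^+=R^{-11q},\qquad \lambda^+=r_j^{-p}R^{5q},\qquad \lambda^-=\frac{b_\nu}{\lambda^+S(a_j,a_i)} .$$
By (\ref{hidden}), $|\lambda^-|\le30\,r_i^{-p}R^{-5q}$. Choose smooth nonnegative functions as follows, independently of $B$.
\begin{itemize}
\item $\vartheta^\pm(z)$ is supported in $\{|z-a^\pm|<\varepsilon^\pm\}$. It has integral $1$ and $C^2$ norm at most $C(\varepsilon^\pm)^{-4}$.
\item $\eta^\pm(t)$ depends only on $|t_1|,|t_2|$ and has compact support in $\{t\in\BB:\ -3<u_\nu-\varphi(a^\pm)<-1\}$. It satisfies $\int\eta^\pm|\tau_\nu|\,d\sigma=e^{\varphi(a^\pm)/2}$ and has $C^2$ norm at most $R^C$. This is possible because the indicated subset of $\cC_\nu$ contains a box in $(x,\theta)$ with sides $R^{-C}$, on which $|\tau_\nu|\asymp L^{3/2}e^{\varphi(a^\pm)/2}$.
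\item $\eta^0(t)$ is a fixed radial function supported in $\{|t|<1/2\}$, with $\int\eta^0\,d\sigma=1$.
\end{itemize}
Define
$$\beta_\nu=2\re\Big(\frac{\tau_\nu}{|\tau_\nu|}\sum_\pm\lambda^\pm\vartheta^\pm\eta^\pm\Big),\qquad \beta_\nu^0=(\lambda^+)^2S(a_j,a_j)\,\vartheta^+\eta^0,$$
and $\beta=\sum_\nu(\beta_\nu+\beta^0_\nu)$. This sum is locally finite, and
$$\|\beta_\nu\|_{C^2}+\|\beta^0_\nu\|_{C^2}\le R^C\big(R^{-q}+r_j^{-p}R^{54q}\big).$$
Fix $q$ larger than $C+3$ for each of the finitely many exponents $C$ in this proof, and larger than $C_1$. Then fix $p$ so that $r_j^{-p}\le R_\nu^{-55q}$ for all $\nu$. It follows that $\|\beta\|_{C^2}\le\Lambda^{-1}$, and that $\beta$ depends continuously on $B$ in the supremum norm.

The support of $\beta_\nu$ lies in $\{u_\nu<\varphi\le\sqrt L\}\cap(\Delta\times\cC_\nu)$. So near the support of $\beta$ we have $\psi_0=\varphi+|t|^2$, whose Levi form is at least $1/3$. Therefore
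$$\psi=\psi_0-\log(1+\beta)$$
is smooth, positive and plurisubharmonic. It satisfies (b), because on the set in (b) we have $r\le(\Lambda/\varepsilon)^C$, and only caps with $L_\nu^2\le2/\varepsilon$ meet that set.

\medskip\noindent{\em Step 5: the norm of the minimal extension.}
Let $H'=\bigoplus_{\alpha\ne0}H_\alpha$, the space of functions in $H$ that vanish on $t=0$. Let $P'$ be the orthogonal projection of $L^2(\mu_0)$ onto $H'$, and let $T'=P'\beta$ on $H'$. For $f\in\cA$ put $v=P'(\beta f)$. Completing the square gives
$$\min_{g\in H'}\int|f+g|^2(1+\beta)\,d\mu_0=\|f\|^2-\widetilde B(f,f),$$
where the Hermitian form $\widetilde B$ is defined by
$$\widetilde B(f,f)=\langle(I+T')^{-1}v,v\rangle-\langle\beta f,f\rangle .$$
We claim that
\begin{equation}\label{claim}
|\widetilde B(f,f)-B(f,f)|\le C\Lambda^{-1}\|f\|_*^2 .
\end{equation}

Let $\|f\|_*\le1$. By rotation invariance in $t_1$ and $t_2$, we have $v=\sum_\nu v_\nu$ with $v_\nu=P'(\beta_\nu f)\in H_{\alpha_\nu}$, and $\langle\beta f,f\rangle=\sum_\nu\langle\beta^0_\nu f,f\rangle$. Hence
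\begin{equation}\label{three}
\widetilde B(f,f)=\sum_\nu\big(\|v_\nu\|^2-\langle\beta^0_\nu f,f\rangle\big)-\langle T'v,v\rangle+\langle(I+T')^{-1}T'v,T'v\rangle .
\end{equation}
For $g\tau_\nu\in H_{\alpha_\nu}$,
$$\langle v_\nu,g\tau_\nu\rangle=\sum_\pm\lambda^\pm e^{\varphi(a^\pm)/2}\int\vartheta^\pm f\bar g\,e^{-\varphi}\,dV .$$
Replace $f\bar ge^{-\varphi}$ by its value at $a^\pm$, and estimate the error by (\ref{cauchy}) and (\ref{cauchy2}). We find
$$v_\nu=\lambda^-f_i\,S(\cdot,a_i)\tau_\nu+\lambda^+f_j\,S(\cdot,a_j)\tau_\nu+v_\nu',$$
where $\|v'_\nu\|\le R^C(R^{-5q}\varepsilon^-+R^{5q}\varepsilon^+)=2R^{C-6q}$. The first two terms have norms at most $R^{C-5q}$ and $R^{C+5q}$. By the choice of $\lambda^-$,
$$\|v_\nu\|^2=(\lambda^+)^2S(a_j,a_j)|f_j|^2+2\re(b_\nu f_i\bar f_j)+O(R^{C-q}).$$
In the same way,
$$\langle\beta^0_\nu f,f\rangle=(\lambda^+)^2S(a_j,a_j)|f_j|^2+O(R^{C+10q}\varepsilon^+).$$
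Both errors are $O(R^{-2})$. By (\ref{expand}) and (\ref{sample}), the sum in (\ref{three}) equals $B(f,f)+O(\Lambda^{-1})$.

For the other two terms of (\ref{three}) we use $\|v_\nu\|\le R_\nu^{6q}$. The function $\beta-\beta_\nu$ vanishes on $\Delta\times\cC_\nu$, so (\ref{conc1}) gives $\|(\beta-\beta_\nu)v_\nu\|\le e^{-L/4}\|v_\nu\|$. The function $\beta_\nu v_\nu$ involves only the characters $0$ and $2\alpha_\nu$ of the torus, so $P'(\beta_\nu v_\nu)\in H_{2\alpha_\nu}$. By (\ref{conc2}) and duality, this projection has norm at most $e^{-L/6}\|v_\nu\|$. Thus, for large $\Lambda$,
$$\|T'v\|\le2\sum_\nu e^{-L_\nu/6}R_\nu^{6q}\le\Lambda^{-1}.$$
Finally consider $\langle\beta v_\nu,v_{\nu'}\rangle$. The terms $\beta_\nu$ and $\beta_{\nu'}$ contribute nothing, since neither of $\alpha_\nu,\alpha_{\nu'}$ is zero or twice the other. The rest of $\beta$ vanishes over $\cC_\nu\cup\cC_{\nu'}$. By (\ref{conc1}),
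$$|\langle T'v,v\rangle|\le\Big(\sum_\nu e^{-L_\nu/4}R_\nu^{6q}\Big)^2\le\Lambda^{-1}.$$
This proves (\ref{claim}).

\medskip\noindent{\em Step 6: a fixed point.}
For large $\Lambda$, (\ref{claim}) shows that $B\mapsto B_0+B-\widetilde B$ maps $\mathcal K$ into itself. This map is continuous, because $\beta$ depends continuously on $B$. By the Schauder--Tychonoff theorem it has a fixed point, and there $\widetilde B=B_0$. The restriction of a reproducing kernel to a subset is the reproducing kernel for the norm of the minimal extension \cite{A}. This gives (a).
\end{proof}

We can now prove Theorem \ref{main2}. Take $p$ from Lemma \ref{exact}, and then $\Lambda$ so large that the three lemmas apply. Let $\varphi_1$ and $B_0$ be given by Lemma \ref{approx}, and $\psi$ by Lemma \ref{exact}. Put
$$\Omega=\{(z,t,\zeta)\in\Delta\times\BB\times\CC:\ |\zeta|^2<e^{-\psi(z,t)}\},\qquad G(z)=(z,0,0).$$
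The domain $\Omega$ is bounded and contractible, and $G$ is a proper embedding. Expansion in powers of $\zeta$ shows that, on $\zeta=0$, the function $\pi K_\Omega$ is the kernel of $A^2(\Delta\times\BB,e^{-\psi})$; this is the Forelli--Rudin construction \cite{Li}. Hence
$$K_\Omega(G(z),G(w))=\text{const}\cdot e^{F(z)\cdot\overline{F(w)}},$$
and $G^*\omega_\Omega=F^*\omega_{\CC^3}$.

The function $\varrho=\max\{|z|,\,|t|,\,|\zeta|^2e^{\psi}\}-1$ is continuous, negative and plurisubharmonic on $\Omega$. If $\varrho(x)=-\varepsilon$, then by Lemma \ref{exact}(b) the ball of radius $\exp(-(\Lambda/\varepsilon)^C)$ about $x$ lies in $\Omega$. Thus $-\varrho\le\Lambda|\log\delta|^{-1/C}$ near $\partial\Omega$, and $\alpha_l(\Omega)>0$. This proves Theorem \ref{main2}.

\section{Further remarks}

Theorem \ref{main1} extends to products with several normalizing constants. When all factors are symmetric, the following statement is the case of positive constants in the main theorem of \cite{HY}.

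\begin{theorem}\label{main3}
Let $\Omega_1,\dots,\Omega_J$ be bounded domains with $\alpha_l(\Omega_j)>n$, and let $\mu_1,\dots,\mu_J>0$. Assume that the constants $\mu_j$ belonging to the non-symmetric factors are rational multiples of one another. If $D\subset\CC$ is a connected open set and holomorphic maps $F:D\to\CC^n$, $G_j:D\to\Omega_j$ satisfy
$$F^*\omega_{\CC^n}=\sum_{j=1}^J\mu_j\,G_j^*\omega_{\Omega_j},$$
then all these maps are constant.
\end{theorem}

\begin{proof}
Choose $\mu>0$ such that every $k_j=\mu_j/\mu$ is at least $1$, and is an integer for the non-symmetric factors. Replace each non-symmetric factor by $\Omega_j^{k_j}$, with the diagonal map.

Take each symmetric factor in its convex Harish-Chandra realization, and replace it by
$$\widehat\Omega_j=\{(x,\zeta)\in\Omega_j\times\CC:\ |\zeta|^2K_{\Omega_j}(x,x)^{k_j-1}<1\},$$
with the map $(G_j,0)$. The Bergman kernel of $\Omega_j$ for the weight $K_{\Omega_j}^{1-k_j}$ is a constant multiple of $K_{\Omega_j}^{k_j}$ \cite{FK}. So the metric induced on $\zeta=0$ is $k_j\omega_{\Omega_j}$. Let $\delta_j$ be the boundary distance of $\Omega_j$. The function $K_{\Omega_j}(x,x)$ is bounded below, and it and its gradient are $O(\delta_j^{-C})$. Hence the plurisubharmonic function $\max\{-\delta_j,\ |\zeta|^2K_{\Omega_j}^{k_j-1}-1\}$ is bounded in modulus by a constant times a positive power of the boundary distance of $\widehat\Omega_j$. Thus $\alpha_l(\widehat\Omega_j)=\infty$.

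The index of a product is at least the minimum of the indices, as one sees by taking the maximum of the functions $\varrho$. Apply Theorem \ref{main1} to the product of the new factors.
\end{proof}

For symmetric factors, Huang and Yuan also allow negative constants $\mu_j$. Our method uses positive definiteness and does not recover that part of their theorem.

Two questions remain open. The first is the exact threshold for the index. For $n\ge3$, the supremum of $\alpha_l(\Omega)$ over the bounded relatives of $\CC^n$ lies in $(0,n]$ by Theorems \ref{main1} and \ref{main2}, and we have not determined it.

The second is whether some bounded domain is a relative of $\CC^2$. No bounded domain is a relative of $\CC$. Indeed, for $n=1$ the isometry $U$ in the proof of Lemma \ref{continuation}, whose construction needs no hypothesis on $\Omega$, is defined on all of $\cF$. It transports the adjoint of multiplication by a coordinate $x_i$ to a bounded operator on $\cF$. This operator has $e_Z$ as an eigenvector for $Z$ in an open set, and hence for all $Z$. The conjugate eigenvalue is a bounded entire function extending a local branch of $G_i\circ F^{-1}$, so $G$ is constant. Thus $n=2$ is the only dimension in which we do not know whether $\CC^n$ has a bounded relative.

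\end{document}
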